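\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\pP}{\mathbb P}
\newcommand{\PP}{\mathbf P}
\newcommand{\FK}{\mathfrak P}
\newcommand{\aA}{\mathcal A}
\newcommand{\VV}{\mathcal V}
\newcommand{\LL}{\mathcal L}
\newcommand{\RR}{\mathcal R}
\newcommand{\KK}{\mathcal K}
\newcommand{\XX}{\mathcal X}
\newcommand{\GG}{\mathcal G}
\newcommand{\SSS}{\mathscr S}
\newcommand{\ff}{\mathsf f}
\newcommand{\one}{\mathbf 1}
\newcommand{\es}{\varepsilon}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\lag}{\langle}
\newcommand{\rag}{\rangle}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\Osc}{Osc}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Def}{Def}
\DeclareMathOperator{\curl}{curl}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
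\numberwithin{equation}{section}

\begin{document}

\title{Multiplicative ergodic theorem for the Navier--Stokes system on the sphere with a kick force of rank one}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the 2D Navier--Stokes system on the rotating sphere, kicked periodically by one fixed smooth profile multiplied by a bounded scalar random variable. For a residual set of profiles, the same for all viscosities, periods, and rotation rates, we prove a multiplicative ergodic theorem with an exponential rate. It holds on the support of the stationary measure for every Lipschitz potential, and on the whole space for potentials of small oscillation. We deduce the full Donsker--Varadhan large deviations principle on the support and the analyticity of the pressure. In the presence of an arbitrary smooth deterministic force, the Feynman--Kac operators have zero essential spectral radius. The proof rests on an exponential dichotomy for the linearised equation and on the Reynolds stresses created by the small scales of the profile.
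\end{abstract}

\setcounter{section}{-1}

\section{Introduction}

This paper deals with the Navier--Stokes system on the rotating unit sphere,
\begin{equation}\label{0.1}
\partial_tu+\nu Lu+\Omega\,\mathcal Cu+B(u)=\ff+\sum_{k\ge1}\xi_k\,\delta(t-kT)\,e .
\end{equation}
Here $L$, $\mathcal C$, and $B$ are the viscous, Coriolis, and convection terms, $\ff$ and $e$ are fixed smooth vector fields, and $\xi_k$ are bounded i.i.d.\ real random variables. The states $u_k=u(kT)$ form a Markov chain
\begin{equation}\label{0.2}
u_k=S(u_{k-1})+\xi_ke,\qquad k\ge1,
\end{equation}
in an infinite-dimensional Hilbert space $H$, and this chain receives a single random number at each step. To a potential $V$ we associate the Feynman--Kac semigroup
$$
\FK_k^Vf(u)=\E_u\Big\{f(u_k)\exp\sum_{n=1}^kV(u_n)\Big\}.
$$
A \emph{multiplicative ergodic theorem} (MET) asserts that $\lambda_V^{-k}\FK_k^Vf\to\lag f,\mu_V\rag h_V$ for some number $\lambda_V>0$, function $h_V>0$, and probability measure $\mu_V$. The case $V=0$ is mixing, and small potentials govern the deviations close to equilibrium. The full large deviations principle (LDP) for the occupation measures is obtained from the MET for potentials of arbitrary size.

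\smallskip
Mixing for kick-forced PDEs was first proved by Kuksin and Shirikyan \cite{KS00}; see the book \cite{KS12}, and \cite{Var} for the sphere. Jak\v si\'c, Nersesyan, Pillet, and Shirikyan \cite{JNPS} obtained the MET and the LDP on the support $\aA$ of the stationary measure. Martirosyan and Nersesyan \cite{MN}, whose paper is our starting point, showed that the convergence is exponential and extended it outside $\aA$. In \cite{JNPS,MN} every mode is randomly forced. Chen and Xiang \cite{CX} proved the LDP on $\aA$ with finitely many forced modes, but their number depends on the viscosity and on the size of the kicks.

A number of forced modes independent of the viscosity was reached by Hairer and Mattingly \cite{HM} for white noise and by Kuksin, Nersesyan, and Shirikyan \cite{KNS} for bounded coloured noise. For white noise, the LDP is proved in \cite{NPX,LL}. All these forces contain infinitely many random variables per unit of time. This allows one to differentiate in $t$ the identity $(\varphi(t),e)=0$ satisfied by an uncontrollable solution $\varphi$ of the adjoint equation. For kicks, the identity is known only at isolated times. To our knowledge, neither the MET for arbitrary potentials nor the full LDP has been proved for a Navier--Stokes system with kicks whose rank is independent of the viscosity.

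\smallskip
We show that on the sphere rank one is enough. Let $\ff=0$. For a generic profile $e$ and for \emph{all} $\nu,T>0$ and $\Omega\in\R$, the MET holds on $\aA$ with an exponential rate for every Lipschitz potential. It holds on $H$ when the oscillation of $V$ is small, so that, in particular, the chain is exponentially mixing. The full LDP on $\aA$ follows. For an arbitrary force $\ff$, when the deterministic dynamics may be chaotic and the noise as weak as one likes, we prove that the non-zero spectrum of $\FK_1^V$ is discrete.

\smallskip
Let us describe the proof. A large potential can make the trajectory avoid a prescribed event forever, so it does not suffice to control the linearised equation on an event of positive probability. We prove that it is controllable almost surely along \emph{every} stationary process in which the kick is not a function of the past (Theorem \ref{T:1.4}). There are three steps.

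\begin{enumerate}
\item[(a)] The gap between the $m^{\rm th}$ and the next eigenvalue of $\nu L$ is of order $m$, and so is the transport term, but with a large constant. Since all geodesics are closed, a change of variables of order zero reduces transport, up to a bounded error, to a skew-symmetric operator commuting with $L$. This gives an exponential dichotomy at every high level $m$.
\item[(b)] Along a stationary process, the space of directions reachable by varying the past kicks is invariant under the dichotomy projections. Hence the high-frequency part of $e$ is reachable on its own.
\item[(c)] This direction interacts with the small scales of the current kick and produces a large-scale Reynolds stress proportional to $\xi_k$. Comparing two values of $\xi_k$ with the same past, we find that an uncontrollable covector annihilates this stress. For a generic $e$, the stresses coming from different scales have no common annihilator.
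\end{enumerate}

The averaging in (a) is that of Weinstein \cite{Wei}. Changes of variables restoring a spectral gap were used for 1D equations with advection by Kostianko and Zelik \cite{KZ1}; see \cite{KZ2} for the history of the gap problem for the Navier--Stokes system, and \cite{VN} for recent work on spheres. Producing a prescribed stress by fast oscillations is a basic device of convex integration \cite{DS}. From controllability to the MET we go through the regularised right inverse of \cite{HM,KNS} and the refined uniform Feller property of \cite{MN}. Step (a) is specific to the sphere, and our results say nothing about the torus or bounded domains.

\smallskip
Section \ref{S:1} contains the main results. In Section \ref{S:2} we prove a convergence criterion, and in Section \ref{S:3} we apply it, assuming a Doeblin--Fortet inequality. That inequality is derived in Section \ref{S:4} from the controllability theorem, whose proof occupies Section \ref{S:5}. Section \ref{S:6} gives the applications to large deviations.

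\subsection*{Notation}
For a metric space $Y$, we write $\|f\|_Y=\sup_Y|f|$ and $\Osc(f)=\sup f-\inf f$, and $[f]$ is the Lipschitz constant of $f$. The space $\Lip(Y)$ has the norm $\|f\|_L=\|f\|_Y+[f]$. A real Lipschitz function on a subset can be extended without increasing either term. $\mathcal P(Y)$ is the set of Borel probability measures with the weak topology, and $\lag f,\mu\rag=\int f\dd\mu$. Closed balls are denoted by $B_R(u)$, and $B_R=B_R(0)$.

\section{Main results}\label{S:1}

Let $H_n$ be the space of vector fields $x\times\nabla\psi$ on $\mathbb S^2\subset\R^3$, where $\psi$ is a spherical harmonic of degree $n$. The space $H_1$ consists of rigid rotations, which are accounted for by $\Omega$. We let $H$ be the $L^2$-closure of $\bigoplus_{n\ge2}H_n$, with the scalar product $(\cdot,\cdot)$, norm $\|\cdot\|$, and orthogonal projection $\Pi$. The operators in \eqref{0.1} are
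$$
L|_{H_n}=\lambda_n:=n(n+1)-2,\qquad \mathcal Cu=2\Pi(x_3\,x\times u),\qquad B(u)=\Pi\nabla_uu .
$$
Thus $(Lu,u)=2\|\Def u\|^2$, where $\Def u$ is the symmetrised covariant derivative. We set $\|u\|_s=\|L^{s/2}u\|$, denote by $H^s$ the corresponding space, and write $\VV$ for the Fr\'echet space $\bigcap_sH^s$. The map $S$ is the time-$T$ flow of \eqref{0.1} without kicks.

Let us fix $\ff\in\VV$. In Section \ref{S:5.4} we construct a dense $G_\delta$ set $\GG\subset\VV\setminus\{0\}$ \emph{depending only on} $\ff$. In all the theorems, $e\in\GG$, and $\nu>0$, $T>0$, $\Omega\in\R$ are arbitrary. We use the following conditions.

\medskip\noindent
{\bf (N)} {\sl The random variables $\xi_k$ are i.i.d.\ and have a Lipschitz density $\rho:\R\to\R_+$ supported in an interval $[-b,b]$.}

\smallskip\noindent
{\bf (U)} {\sl $\ff=0$ and $0\in\supp\rho$.}

\medskip
The energy estimate gives
\begin{equation}\label{1.1}
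\|S(u)\|\le e^{-4\nu T}\|u\|+T\|\ff\| .
\end{equation}
Hence, for large $R_0$, the compact set $X=\overline{S(B_{R_0})}+[-b,b]\,e\subset\VV$ is invariant under the maps $S+\xi e$, $|\xi|\le b$, and absorbs each ball in a deterministic time. Under (U), let $\aA\subset X$ be the closure of the set of points attainable from zero with $\xi_k\in\supp\rho$.

\begin{theorem}\label{T:1.1}
Under Conditions {\rm(N)} and {\rm(U)}, the following holds for any $V\in\Lip(\aA)$.
\begin{description}
\item[Existence.] There are $\lambda_V>0$, a positive function $h_V\in\Lip(\aA)$, and a probability measure $\mu_V$ with support $\aA$ such that $\FK_1^Vh_V=\lambda_Vh_V$ and $\FK_1^{V*}\mu_V=\lambda_V\mu_V$.
\item[Exponential convergence.] There are $C,\gamma>0$ such that
\begin{equation}\label{1.2}
\big\|\lambda_V^{-k}\FK_k^Vf-\lag f,\mu_V\rag h_V\big\|_L\le Ce^{-\gamma k}\|f\|_L
\end{equation}
for all $f\in\Lip(\aA)$ and $k\ge0$.
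\end{description}
\end{theorem}

The chain is not irreducible outside $\aA$. The next result covers all initial states.

\begin{theorem}\label{T:1.2}
Under Conditions {\rm(N)} and {\rm(U)}, there is $\delta_0>0$ with the following property. If $V\in\Lip(H)$ and $\Osc(V)\le\delta_0$, then $h_V$ extends to a positive continuous eigenfunction on $H$, and there is $\gamma>0$ such that
$$
\big\|\lambda_V^{-k}\FK_k^Vf-\lag f,\mu_V\rag h_V\big\|_{B_R}\le C_Re^{-\gamma k}\|f\|_L
$$
for all $R>0$, $f\in\Lip(H)$, and $k\ge0$. In particular, $\mu=\mu_0$ is the only stationary measure of \eqref{0.2}, and it is exponentially mixing.
\end{theorem}

Without (U), we still have an asymptotic expansion to any exponential order.

\begin{theorem}\label{T:1.3}
Under Condition {\rm(N)}, for any $V\in\Lip(X)$ the operator $\FK_1^V$ has zero essential spectral radius in the complexification of $\Lip(X)$. That is, for each $\theta>0$ its spectrum in $\{|z|\ge\theta\}$ consists of finitely many eigenvalues of finite algebraic multiplicity. In particular, \eqref{0.2} has finitely many ergodic stationary measures.
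\end{theorem}

These three theorems come from the following one. Let $\XX\subset X^\Z$ be the compact set of sequences satisfying \eqref{0.2} for all $k\in\Z$ with $|\xi_k|\le b$. For such a sequence, we put
$$
D_{k,j}=DS(u_{k-1})\cdots DS(u_j),\qquad D_{k,k}=I,\qquad \RR_k=\overline{\rm span}\,\{D_{k,j}e:\ j\le k\}.
$$
Note that $\RR_0$ depends only on the past $(u_j)_{j<0}$.

\begin{theorem}\label{T:1.4}
Let $\PP$ be a shift-invariant probability measure on $\XX$ such that
\begin{equation}\label{1.3}
\PP\{\xi_0=g(u_{-1},u_{-2},\dots)\}=0\quad\text{for any Borel function $g$}.
\end{equation}
Then, outside a $\PP$-null set, every $\varphi\in H$ with $D_{2,0}^*\varphi\perp\RR_0$ satisfies $D_{2,0}^*\varphi=0$.
\end{theorem}

Some restriction on $e$ is needed here: if $\ff=0$ and $e$ is zonal, then along zonal trajectories $\RR_0$ contains only zonal fields.

\section{Exponential convergence for Feynman--Kac semigroups}\label{S:2}

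The following criterion is a variant of Theorem 2.1 in \cite{MN}. Let $P_k(u,\cdot)$ be a Markov transition function on a compact metric space $Y$ whose Markov operator is bounded in $\Lip(Y)$. Let $V\in\Lip(Y)$, and let $\aA\subset Y$ be non-empty and closed.

\begin{proposition}\label{P:2.1}
Assume the following.
\begin{description}
\item[(i) Doeblin--Fortet inequality.] For $\Gamma=\|V\|_Y+1$, there are $N\ge1$ and $C>0$ such that
\begin{equation}\label{2.1}
[\FK_N^Vf]\le e^{-\Gamma N}[f]+C\|f\|_Y,\qquad f\in\Lip(Y).
\end{equation}
\item[(ii) Irreducibility on $\aA$.] For any $\es>0$, there are $j\ge1$ and $p>0$ such that $P_j(u,B_\es(\hat u))\ge p$ for $u\in Y$ and $\hat u\in\aA$.
\end{description}
If $Y=\aA$ or $V=0$, then there are $\lambda_V>0$, a positive eigenfunction $h_V\in\Lip(Y)$, and an eigenmeasure $\mu_V\in\mathcal P(Y)$ with $\supp\mu_V\supset\aA$ such that \eqref{1.2} holds in $\Lip(Y)$.
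\end{proposition}

\begin{proof}
{\it Step 1: Refined uniform Feller property.} Let $a_k$ and $b_k$ be the minimum and the maximum of $\FK_k^V\one$. Then $b_{k-i}\le e^{i\|V\|_Y}b_k$ for $0\le i\le k$. Iterating \eqref{2.1} and summing a geometric series, we get
\begin{equation}\label{2.2}
[\FK_k^Vf]\le Cb_k\big(\|f\|_Y+e^{-k}[f]\big),\qquad k\ge0 .
\end{equation}

{\it Step 2: The eigenfunction.} We claim that $b_k\le Ca_k$. This is trivial if $V=0$. If $Y=\aA$, then \eqref{2.2} shows that $\FK_k^V\one\ge b_k/2$ on a ball whose radius does not depend on $k$. By (ii),
$$
a_{k+j}\ge\tfrac p2e^{-j\|V\|_Y}b_k\ge\tfrac p2e^{-2j\|V\|_Y}b_{k+j},
$$
and the claim follows. The sequence $a_k$ is supermultiplicative and $b_k$ is submultiplicative, so there is $\lambda>0$ with $a_k\le\lambda^k\le b_k$. Thus the functions $\lambda^{-k}\FK_k^V\one$ are bounded in $\Lip(Y)$ and bounded away from zero. Any uniform limit point $h$ of their Ces\`aro means is a positive Lipschitz function with $\FK_1^Vh=\lambda h$.

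\smallskip
{\it Step 3: Contraction.} The operator $\SSS g=\lambda^{-1}h^{-1}\FK_1^V(hg)$ is Markov. Since it preserves constants, \eqref{2.2} gives
\begin{equation}\label{2.3}
[\SSS^kg]\le C\big(\Osc(g)+e^{-k}[g]\big).
\end{equation}
Let $[g]\le1$, so that $[\SSS^kg]\le C_1$ for all $k$. The kernel of $\SSS^j$ also satisfies (ii), with some $p'>0$. Hence
$$
\Osc(\SSS^{k+j}g)\le(1-p')\Osc(\SSS^kg)+2p'C_1\es .
$$
As $\es$ is arbitrary, $\Osc(\SSS^kg)\to0$ uniformly in $g$. Applying \eqref{2.3} to $\SSS^kg$, we find $k$ such that $[\SSS^{2k}g]\le1/2$. Thus $[\SSS^kg]\le Ce^{-\gamma k}[g]$ for all $g$ and $k$. If $\sigma$ is a stationary measure for $\SSS$, then $\SSS^kg\to\lag g,\sigma\rag$ exponentially in $\Lip(Y)$. Taking $g=f/h$, we obtain \eqref{1.2} with $h_V=\lag h^{-1},\sigma\rag h$ and $\mu_V=h_V^{-1}\sigma$. The eigenvalue equation for $\mu_V$ follows, and together with (ii) it gives $\supp\mu_V\supset\aA$.
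\end{proof}

\section{Proof of Theorems \ref{T:1.1}--\ref{T:1.3}}\label{S:3}

The next proposition is proved in Section \ref{S:4}.

\begin{proposition}\label{P:3.1}
Under Condition {\rm(N)}, let $Y\subset X$ be a closed invariant set and $V\in\Lip(Y)$. Then for every $\Gamma>0$ inequality \eqref{2.1} holds with some $N$ and $C$.
\end{proposition}

\subsection{The case of an arbitrary potential}

We recall Hennion's theorem \cite{Hen}. Suppose that the unit ball of a Banach space is precompact for a weaker norm $|\cdot|$, and that a bounded operator $\mathcal T$ satisfies $\|\mathcal T^Nf\|\le\theta^N\|f\|+C|f|$. Then the essential spectral radius of $\mathcal T$ is at most $\theta$. With Proposition \ref{P:3.1}, this gives the first assertion of Theorem \ref{T:1.3}. The second follows because ergodic stationary measures are carried by $X$ and are linearly independent fixed points of $\FK_1^{0*}$.

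Now assume (U), and let us check (ii) for $Y=X$. Since $S(0)=0$ and $0\in\supp\rho$, the set of points attainable from zero in $j$ steps increases with $j$. So $\aA$ has a finite $\es/2$-net of points attainable in a common number of steps. Precede each of the corresponding controls by a long sequence of zeros. By \eqref{1.1} and continuity, all nearby controls take every $u\in X$ to within $\es/2$ of the given point of the net. These controls have positive probability, which proves (ii). Theorem \ref{T:1.1} is now Proposition \ref{P:2.1} with $Y=\aA$.

\subsection{The case of an arbitrary initial state}

We prove Theorem \ref{T:1.2}. Apply Proposition \ref{P:2.1} with $Y=X$ and $V=0$, and call the rate $\alpha$. The limit measure is carried by the invariant set $\aA$. Let $\delta_0=\alpha/2$. Subtracting a constant, we may assume that $0\le V\le\delta_0$, so that $\lambda_V\ge1$. Then $\mathcal T=\lambda_V^{-1}\FK_1^V$ satisfies
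\begin{equation}\label{3.1}
\|\mathcal T^k\phi\|_X\le e^{\delta_0k}\big\|\FK_k^0|\phi|\big\|_X\le Ce^{-\alpha k/2}\|\phi\|_L\quad\text{if $\phi\in\Lip(X)$ and $\phi|_\aA=0$}.
\end{equation}
Let $\tilde h$ be a Lipschitz extension of $h_V$ to $X$. By \eqref{3.1} with $\phi=\mathcal T\tilde h-\tilde h$, the sequence $\mathcal T^k\tilde h$ converges exponentially in $C(X)$ to a fixed point of $\mathcal T$. We denote it again by $h_V$.

Given $f$, put $r_0=f-\lag f,\mu_V\rag\tilde h$. By Theorem \ref{T:1.1}, the function $(\mathcal T^ir_0)|_\aA$ has an extension $r_i$ to $X$ with $\|r_i\|_L\le Ce^{-\gamma i}\|f\|_L$. In the identity
$$
\mathcal T^kr_0=r_k+\sum_{i=0}^{k-1}\mathcal T^{k-1-i}(\mathcal Tr_i-r_{i+1}),
$$
each bracket vanishes on $\aA$. By \eqref{3.1}, $\mathcal T^kr_0$ decays exponentially in $C(X)$, which is the required estimate on $X$. Taking $f=\one$ gives $h_V\ge0$, and then (ii) gives $h_V>0$. Finally, if $X$ absorbs $B_R$ in $k_R$ steps, we set $h_V=\mathcal T^{k_R}h_V$ on $B_R$ and use the Markov property.

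\section{The Doeblin--Fortet inequality}\label{S:4}

Here we deduce Proposition \ref{P:3.1} from Theorem \ref{T:1.4}. Let $\Lambda=1+\sup_X\|DS\|$. For $\xi\in\R^N$, let $F(u,\xi)$ be the point $u_N$ of the trajectory with $u_0=u$, and let $F_u$, $F_\xi$ be its derivatives. For $\kappa>0$, set
$$
G=F_\xi F_\xi^*,\qquad Z=-F_\xi^*(G+\kappa)^{-1}F_u,\qquad W=F_u+F_\xi Z=\kappa(G+\kappa)^{-1}F_u .
$$
Thus $Z$ corrects the kicks in response to a change of $u$, and $W$ is the remaining error.

\begin{lemma}\label{L:4.1}
For any $\Gamma>0$, there are $N\ge1$ and $\kappa>0$ such that
$$
\pP\{\|W(u,\xi)\|>e^{-\Gamma N}\}\le e^{-\Gamma N}\quad\text{for all $u\in X$}.
$$
\end{lemma}

\begin{proof}
{\it Step 1: Contradiction argument.} Take $\kappa=e^{-N^2}$. If the lemma is false, then for each $N$ there is $u_0\in X$ for which the event $E_N=\{\|W\|>e^{-\Gamma N}\}$ has probability greater than $e^{-\Gamma N}$. Extend the trajectory by $u_j=u_0$ for $j<0$. Let $\PP_N$ be the average over $1\le k\le N$ of the laws of $(u_{k+j})_{j\in\Z}$ conditioned on $E_N$. Along a subsequence, $\PP_N$ converges weakly on $X^\Z$ to a shift-invariant measure $\PP$ carried by $\XX$.

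\smallskip
{\it Step 2: $\PP$ satisfies \eqref{1.3}.} We view $\xi_0=(u_0-S(u_{-1}),e)/\|e\|^2$ as a continuous function on $X^\Z$. Let $g$ be a continuous function of finitely many past coordinates, and let $q\in(0,1)$. Under $\pP$, each event $\{|\xi_k-g(u_{k-1},\dots)|<\es\}$ has probability at most $\vartheta=2\es\sup\rho$ given the past. So at least $qN$ of the first $N$ such events occur with probability at most $2^N\vartheta^{qN}$. This is less than $e^{-(\Gamma+1)N}$ for a small $\es$ that does not depend on $g$. It follows that $\PP\{|\xi_0-g|<\es\}\le q$. Approximating a Borel function of the past in $\PP$-probability by such functions $g$, and letting $q\to0$, we get \eqref{1.3}.

\smallskip
{\it Step 3: An uncontrollable covector.} On $E_N$, choose a unit vector $y$ with $\|W^*y\|>e^{-\Gamma N}$, and put $\varphi_N=\kappa(G+\kappa)^{-1}y$ and $\varphi_j=D_{N,j}^*\varphi_N$. Since $\|F_\xi^*\varphi_N\|^2\le\kappa$, we have
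$$
\|\varphi_N\|\le1,\qquad\|\varphi_0\|>e^{-\Gamma N},\qquad|(\varphi_j,e)|\le\sqrt\kappa\quad\text{for $1\le j\le N$}.
$$
The numbers $\log(\Lambda\|\varphi_j\|/\|\varphi_{j-1}\|)$ are non-negative, and their sum is at most $\Gamma_1N$, where $\Gamma_1=\Gamma+\log\Lambda$. At most $N/4$ of them exceed $4\Gamma_1$. Therefore $\|\varphi_k\|\ge e^{-8\Gamma_1}\|\varphi_{k+2}\|$ for at least $N/2-1$ values of $k$. Moreover, $\|\varphi_j\|\ge e^{-\Gamma_1N}$ for all $j$.

Let $\mathcal Z_J\subset X^\Z$ be the set of sequences for which there is $\varphi\in B_1$ with
$$
\|D_{2,0}^*\varphi\|\ge e^{-8\Gamma_1},\qquad|(D_{2,j}^*\varphi,e)|\le1/J\quad\text{for $-J<j\le0$}.
$$
This set is closed, since $B_1$ is weakly compact and $DS(u)$ is compact and continuous in $u$. Using the vectors $\varphi_{k+2}/\|\varphi_{k+2}\|$, we see that $\PP_N(\mathcal Z_J)\ge1/3$ for large $N$. The sets $\mathcal Z_J$ decrease, so their intersection has $\PP$-measure at least $1/3$. On it, weak compactness provides $\varphi$ with $0\ne D_{2,0}^*\varphi\perp\RR_0$. This contradicts Theorem \ref{T:1.4}.
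\end{proof}

\begin{proof}[Proof of Proposition \ref{P:3.1}]
Extend $f$ and $V$ to $H$. Since $\|W\|\le\Lambda^N$ almost surely, Lemma \ref{L:4.1} with a larger exponent gives $N$ and $\kappa$ such that
\begin{equation}\label{4.1}
e^{N\|V\|_Y}\,\E\|W(u,\xi)\|\le\tfrac12e^{-\Gamma N},\qquad u\in X .
\end{equation}
The constants below may depend on $N$, $\kappa$, and $V$. Let $u,u'\in Y$ and $d=\|u-u'\|$. Define
$$
\Psi(\xi)=\xi+\chi(\xi)Z(u,\xi)(u'-u),
$$
where $\chi\in C_0^\infty(\R^N)$ equals $1$ on $[-b,b]^N$. For $d$ below some $d_0>0$, this is a diffeomorphism that is $O(d)$-close to the identity in $C^1$. As $\rho$ is Lipschitz, the change of variables $\Psi$ alters the density $\rho^{\otimes N}$ by $O(d)$ in $L^1$.

Write $\Xi(u,\xi)=f(u_N)\exp\sum_{n=1}^NV(u_n)$. Then
$$
|\FK_N^Vf(u')-\FK_N^Vf(u)|\le\E\,|\Xi(u',\Psi(\xi))-\Xi(u,\xi)|+Cd\,\|f\|_Y .
$$
The two trajectories on the right stay within $O(d)$ of each other, and
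$$
F(u',\Psi(\xi))-F(u,\xi)=W(u,\xi)(u'-u)+O(d^2).
$$
By \eqref{4.1}, the right-hand side is at most $d\,\big((\frac12e^{-\Gamma N}+Cd)[f]+C\|f\|_Y\big)$. Decreasing $d_0$, we obtain the required bound for $d\le d_0$. For $d>d_0$ it follows from $\|\FK_N^Vf\|_Y\le C\|f\|_Y$.
\end{proof}

\section{Controllability along stationary processes}\label{S:5}

This section is devoted to Theorem \ref{T:1.4}. Let $\KK_M$ be the set of parameters $(\nu,T,\Omega)$ with $M^{-1}\le\nu,T\le M$ and $|\Omega|\le M$. A two-sided trajectory $(u_k)$ defines a right-continuous function $u(t)$, $t\in\R$, solving the equation between the kicks. The linearised operator is
$$
\LL(t)w=\nu Lw+\Omega\,\mathcal Cw+Q(u(t),w),\qquad Q(u,w)=\Pi(\nabla_uw+\nabla_wu).
$$
We denote by $U(t,t')$ the propagator of $\partial_tw+\LL(t)w=0$, so that $D_{k,j}=U(kT,jT)$. Integration by parts gives
\begin{equation}\label{5.1}
(Q(u,w),\chi)=-2\int_{\mathbb S^2}\Def\chi\,(u,w),\qquad|(Q(u,w),\chi)|\le C\|u\|\,\|w\|\,\|\chi\|_3 .
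\end{equation}

We use the following standard properties of the equation without kicks on $[0,T]$; see \cite{Ily,CRT} for the sphere and Chapter 2 in \cite{KS12}. They are uniform on $\KK_M$.
\begin{description}
\item[(P1)] $S:H\to H$ is smooth, and its derivatives are bounded on bounded sets. Solutions with data bounded in $H^s$, $s\in\Z_+$, are bounded in $H^s$. On $[T/2,T]$ they are bounded in every Sobolev space.
\item[(P2)] If $u$ is bounded in $H^s$, $s\ge10$, then for $5-s\le\sigma\le\sigma'\le s-5$,
$$
\|Q(u,w)\|_{\sigma-1}\le C\|w\|_\sigma,\qquad\|U(t,t')w\|_{\sigma'}\le C(t-t')^{(\sigma-\sigma')/2}\|w\|_\sigma .
$$
\end{description}

\subsection{Exponential dichotomy}

For an integer $m$, put $c_1=\nu(\lambda_m+m/2)$ and $c_2=\nu(\lambda_m+m)$. Consider the problem
\begin{equation}\label{5.2}
\partial_tw+\LL(t)w=g\quad\text{for $t\ne0$},\qquad w(0+)-w(0-)=z .
\end{equation}
Its solutions are understood in the mild sense and are continuous for $t\neq0$.

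\begin{proposition}\label{P:5.1}
There is an integer $r\ge10$ such that for any $M,M'\ge1$ one can find $m_0$ and $K$ with the following property. Let $(\nu,T,\Omega)\in\KK_M$, let $u(t)$ be a $\VV$-valued trajectory with $\sup_t\|u(t)\|_r\le M'$, and let $m\ge m_0$ and $c\in[c_1,c_2]$. If $z\in H$ and $e^{ct}g\in L^1(\R,H)$, then \eqref{5.2} has a unique solution with $e^{ct}w$ bounded, and
\begin{equation}\label{5.3}
\sup_{t}e^{ct}\|w(t)\|\le K\Big(\|z\|+\int_\R e^{ct}\|g(t)\|\dd t\Big).
\end{equation}
For $g=0$, this solution does not depend on $c$.
\end{proposition}

We need the following facts about the Fr\'echet spaces $\Psi^j$ of scalar pseudodifferential operators of order $j$ and type $(1,0)$ on $\mathbb S^2$; see Chapters II, VIII, and XII in \cite{Tay}. Operators in $\Psi^0$ are bounded in all Sobolev spaces, and those in $\Psi^{-1}$ are compact. Composition and commutator are continuous from $\Psi^j\times\Psi^k$ to $\Psi^{j+k}$ and $\Psi^{j+k-1}$, respectively. The powers $\mathsf D^s$ of $\mathsf D=(-\Delta+1/4)^{1/2}$ belong to $\Psi^s$ (Seeley's theorem). The map $(t,A)\mapsto e^{it\mathsf D}Ae^{-it\mathsf D}$ is continuous from $\R\times\Psi^j$ to $\Psi^j$ (Egorov's theorem).

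\begin{proof}
{\it Step 1: Averaging.} We identify $H$ with a space of scalar functions by the isometry $(-\Delta)^{-1/2}\curl$. Then $\mathsf D=n+1/2$ on $H_n$, and $L=\mathsf D^2-9/4$. Since
$$
\curl(\nabla_uw+\nabla_wu)=u\cdot\nabla\curl w+w\cdot\nabla\curl u,
$$
the operator $Q(u,\cdot)$ coincides modulo $\Psi^0$ with the skew-symmetric operator $A=\Pi(u\cdot\nabla)\Pi\in\Psi^1$. Define two elements of $\Psi^1$ by
$$
\bar A=\frac1{2\pi}\int_0^{2\pi}e^{it\mathsf D}Ae^{-it\mathsf D}\dd t,\qquad\tilde A=\frac i{2\pi}\int_0^{2\pi}(t-\pi)\,e^{it\mathsf D}Ae^{-it\mathsf D}\dd t .
$$
If $A_{jk}:H_k\to H_j$ are the blocks of $A$, then $\bar A$ is its block-diagonal part. The blocks of $\tilde A$ are $A_{jk}/(j-k)$ for $j\ne k$ and zero for $j=k$. Thus $\bar A$ is real, skew-symmetric, and commutes with $L$, while $\tilde A$ is real and symmetric, and $[\mathsf D,\tilde A]=A-\bar A$. The symmetric operator
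$$
\Phi=\Phi(u)=(2\nu)^{-1}\mathsf D^{-1/2}\tilde A\,\mathsf D^{-1/2}\in\Psi^0
$$
therefore satisfies
$$
\nu[L,\Phi]=\tfrac12\mathsf D^{1/2}(A-\bar A)\mathsf D^{-1/2}+\tfrac12\mathsf D^{-1/2}(A-\bar A)\mathsf D^{1/2}=A-\bar A\mod\Psi^0 .
$$
By Taylor's formula,
\begin{multline*}
e^\Phi(\nu L+A)e^{-\Phi}=\nu L+A-\nu[L,\Phi]\\
+\int_0^1e^{s\Phi}\big([\Phi,A]+\nu(1-s)[\Phi,[\Phi,L]]\big)e^{-s\Phi}\dd s,
\end{multline*}
and both commutators under the integral belong to $\Psi^0$. Hence, between the kicks, $y=e^{\Phi(u(t))}w$ solves
\begin{equation}\label{5.4}
\partial_ty+\nu Ly+\bar A(t)y=\mathcal F:=R(t)y+e^\Phi g,\qquad\|R(t)\|\le C .
\end{equation}
The operator $R$ includes the Coriolis term and $(\partial_te^\Phi)e^{-\Phi}$, which is controlled by $\Phi(\partial_tu)$.

All the elements of $\Psi^0$ used above are continuous linear or quadratic functions of $u\in\VV$. Their operator norms are thus controlled by a single norm $\|u\|_{r_1}$. We take $r=r_1+10$. Then $C$ depends only on $M$, $M'$, and $\ff$. Moreover, the operators $\Phi(u(t))$ lie in a fixed norm-compact set $\mathcal S$ of symmetric operators which commute with each other modulo compact operators.

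\smallskip
{\it Step 2: The jumps.} At the time $kT$ we have
\begin{equation}\label{5.5}
y(kT+)=\mathsf M_k\,y(kT-)+z_k,\qquad\mathsf M_k=e^{\Phi(u(kT+))}e^{-\Phi(u(kT-))},
\end{equation}
where $z_0=e^{\Phi(u_0)}z$ and $z_k=0$ for $k\ne0$. Let $P=P_m$ be the orthogonal projection onto $H_2\oplus\dots\oplus H_m$, and let $P^\perp=I-P$. We claim that, for large $m$, the operators $P\mathsf MP$ with $\mathsf M=e^{\Phi'}e^{-\Phi}$ and $\Phi,\Phi'\in\mathcal S$ have uniformly bounded inverses in $PH$.

This is the classical finite section argument. If the claim fails, there are $m_i\to\infty$, operators $\mathsf M^i\to\mathsf M$ of this form, and unit vectors $y_i\in P_{m_i}H$ with $P_{m_i}\mathsf M^iy_i\to0$. Any weak limit of $y_i$ lies in the kernel of the invertible operator $\mathsf M$, so $y_i\rightharpoonup0$. But $\mathsf M$ differs from the positive definite operator $e^{\Phi'-\Phi}$ by a compact one. Hence $\liminf(\mathsf M^iy_i,y_i)>0$, a contradiction.

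Introduce the pairs
$$
\alpha_k=(Py(kT+),P^\perp y(kT-)),\qquad\beta_k=(Py(kT-),P^\perp y(kT+)).
$$
By the claim, \eqref{5.5} is equivalent to $\beta_k=\mathsf N_k(\alpha_k,z_k)$, with linear maps $\mathsf N_k$ bounded uniformly in $k$ and $m$.

\smallskip
{\it Step 3: Fixed point.} The propagator $U_0(t,t')$ of the left-hand side of \eqref{5.4} acts on $H_n$ as $e^{-\nu\lambda_n(t-t')}$ times an isometry. On $(kT,(k+1)T)$, equation \eqref{5.4} is equivalent to
\begin{multline}\label{5.6}
y(t)=U_0(t,(k+1)T)\,Py((k+1)T-)+U_0(t,kT)\,P^\perp y(kT+)\\
+\int_{kT}^tU_0(t,t')P^\perp\mathcal F\dd t'-\int_t^{(k+1)T}U_0(t,t')P\mathcal F\dd t' .
\end{multline}
Since $\lambda_{m+1}-\lambda_m=2m+2$, each operator $U_0(t,t')P$ or $U_0(t,t')P^\perp$ in this formula has norm at most $e^{-c(t-t')-\gamma|t-t'|}$, where $\gamma=\nu m/2$.

We regard $y$ and $\beta=(\beta_k)$ as independent unknowns, with the norms $|y|=\sup e^{ct}\|y(t)\|$ and $|\beta|=\sup e^{ckT}\|\beta_k\|$. Let $y'$ be the right-hand side of \eqref{5.6} with the boundary values taken from $\beta$. Let $\alpha_k'$ be the pairs associated with $y'$, and put $\beta_k'=\mathsf N_k(\alpha_k',z_k)$. The solutions of \eqref{5.2} correspond to the fixed points of the affine map $(y,\beta)\mapsto(y',\beta')$. If $a$ denotes the bracket in \eqref{5.3}, then
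$$
|y'|\le2|\beta|+C\gamma^{-1}|y|+Ca,\qquad|\beta'|\le C\big(e^{-\gamma T}|\beta|+\gamma^{-1}|y|+a\big).
$$
For large $m$, the map contracts the norm $|\beta|+|y|/4$ by the factor $3/4$. This gives existence, uniqueness, and \eqref{5.3}. The iterates of zero do not depend on $c$, and so neither does their limit.
\end{proof}

\subsection{Splitting of the reachable space}

We call a level $m$ \emph{admissible} for a shift-invariant family of trajectories if the conclusion of Proposition \ref{P:5.1} holds for all of them with a common $K$. For $g=0$, set $\Pi_0^+z=w(0+)$ and $\Pi_0^-z=-w(0-)$, and define $\Pi_k^\pm$ by shifting the trajectory. By uniqueness, these are complementary projections of norm at most $K$. They depend measurably on the trajectory.

The range $E_k^+$ of $\Pi_k^+$ consists of the values at $kT$ of the solutions on $[kT,\infty)$ that are $O(e^{-ct})$. The range $E_k^-$ of $\Pi_k^-$ has the same description with $(-\infty,kT]$. Consequently, $D_{k,j}\Pi_j^\pm=\Pi_k^\pm D_{k,j}$, the map $D_{k,j}:E_j^-\to E_k^-$ is bijective, and
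\begin{equation}\label{5.7}
\|D_{k,j}\Pi_j^+\|\le Ke^{-c_2(k-j)T},\qquad\big\|(D_{k,j}|_{E_j^-})^{-1}\big\|\le Ke^{c_1(k-j)T}.
\end{equation}
As $DS$ is compact, $E_k^-$ is finite-dimensional.

\begin{lemma}\label{L:5.2}
Let $\PP$ be a shift-invariant probability measure on $\XX$, and let $m$ be admissible for $\XX$. Then $\Pi_0^+e\in\RR_0$ almost surely.
\end{lemma}

\begin{proof}
Let $Y_k=\Pi_k^-\RR_k$. Then $D_{k+1,k}$ maps $Y_k$ injectively into $Y_{k+1}$. The sequence $\dim Y_k$ is stationary and non-decreasing, so it is almost surely constant in $k$. Thus $D_{0,k}Y_k=Y_0$ for $k\le0$.

Let $N_k$ be the least integer $N$ such that each $y'\in Y_k$ equals $\Pi_k^-z$ for some $z=\sum_{j=k-N}^ka_jD_{k,j}e$ with $\sum|a_j|\le N\|y'\|$. It is finite because $\dim Y_k<\infty$. By Poincar\'e's recurrence theorem, almost surely $N_k$ is bounded along a sequence $k\to-\infty$.

Given $y\in Y_0$, write $y=D_{0,k}y'$ with $y'\in Y_k$, and take $z$ as above. Then $D_{0,k}z\in\RR_0$, and along that sequence \eqref{5.7} gives
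$$
\|D_{0,k}z-y\|=\|D_{0,k}\Pi_k^+z\|\le Ce^{-(c_2-c_1)|k|T}\|y\|\to0 .
$$
Hence $Y_0\subset\RR_0$. Since $e\in\RR_0$, we conclude that $\Pi_0^+e=e-\Pi_0^-e\in\RR_0$.
\end{proof}

\subsection{Wave packets and Reynolds stresses}

Choose a rotation from a fixed countable dense subset of $SO(3)$. Let $\vartheta$ and $\omega$ be the colatitude and the longitude in the rotated frame, and let $\mathbf e_\vartheta,\mathbf e_\omega$ be the corresponding unit vectors. Given an integer $d\ge1$ and $\beta\in\{0,\pi/2\}$, put
$$
\ell(\chi)=\int_0^{2\pi}\cos(d\omega+\beta)\,\partial_\omega(\chi\cdot\mathbf e_\omega)\big|_{\vartheta=\pi/2}\dd\omega .
$$
Let $\mathfrak L$ be the countable family of these functionals. Let $p_n^\beta\in H_n$ be the field $x\times\nabla(\sin^n\vartheta\cos(n\omega+\beta))$ normalised in $H$. To $\ell$ we associate the packets $\mathsf p_n=p_n^0+p_{n+d}^\beta$.

\begin{lemma}\label{L:5.3}
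If $\chi\in H^3$ and $\ell(\chi)=0$ for all $\ell\in\mathfrak L$, then $\chi=0$. Moreover, for each $\ell$,
\begin{equation}\label{5.8}
\int_0^T\big(Q(e^{-\nu tL}\mathsf p_n,e^{-\nu tL}\mathsf p_n),\chi\big)\dd t=\frac{\ell(\chi)+o(1)}{\pi\nu n^2}\quad\text{as $n\to\infty$},
\end{equation}
uniformly for $\chi$ in bounded subsets of $H^3$ and for parameters in $\KK_M$.
\end{lemma}

\begin{proof}
The equator is a geodesic and $\chi$ is divergence-free. Hence on the equator
\begin{equation}\label{5.9}
\partial_\omega(\chi\cdot\mathbf e_\omega)=\Def\chi\,(\mathbf e_\omega,\mathbf e_\omega)=-\Def\chi\,(\mathbf e_\vartheta,\mathbf e_\vartheta).
\end{equation}
This function has zero mean. If all $\ell(\chi)$ vanish, it is zero for a dense set of great circles. Then $\Def\chi=0$, so $(L\chi,\chi)=0$ and $\chi=0$.

Next, for some $\varkappa_n>0$,
$$
p_n^\beta=\varkappa_n\sin^{n-1}\vartheta\,\big(\sin(n\omega+\beta)\,\mathbf e_\vartheta+\cos\vartheta\cos(n\omega+\beta)\,\mathbf e_\omega\big).
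$$
The amplitude concentrates at the equator, so the second term tends to zero in $L^2$. Also $\varkappa_{n+d}/\varkappa_n\to1$, and $\varkappa_n^2\sin^{2n-2}\vartheta$ converges weakly to the measure $\pi^{-1}\mathrm d\omega$ on the equator. Dropping the rapidly oscillating terms, we get from \eqref{5.1} and \eqref{5.9}
$$
(Q(p_n^0,p_{n+d}^\beta),\chi)\to\pi^{-1}\ell(\chi),\qquad(Q(p_n^\beta,p_n^\beta),\chi)\to0 .
$$
The convergence is uniform because $H^3$ is compactly embedded in $C^1$. The cross term enters \eqref{5.8} with the factor $2e^{-\nu(\lambda_n+\lambda_{n+d})t}$, and integration in $t$ completes the proof.
\end{proof}

Now fix $M\ge1$, $\ell\in\mathfrak L$, $e_0\in\VV$, and an integer $s\ge r$. For large $n$, set
$$
\delta=n^{-s-1},\quad p=\delta\,\mathsf p_n,\quad m=\lfloor n/2\rfloor,\quad\mathcal U_n=\{e\in\VV:\|e-e_0-p\|_r<\delta n^{-3}\}.
$$
An \emph{$M$-trajectory} is a two-sided solution of \eqref{0.2} with $\|u_k\|\le M$ and $|\xi_k|\le M$ for all $k$. For $e\in\mathcal U_n$, property (P1) bounds such trajectories in $H^r$ independently of $n$. So the level $m$ is admissible for them when $n$ is large, with $K$ independent of $n$.

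\begin{lemma}\label{L:5.4}
There is a sequence $\es_n\to0$ with the following property. Let $e\in\mathcal U_n$ and $(\nu,T,\Omega)\in\KK_M$, and let $(u_k)$ and $(u_k')$ be $M$-trajectories that coincide for $k<0$. Let $\Pi_0^+$ be the projection of level $m$ for the first one, and $D'_{2,0}$ the derivative along the second. If $\|\varphi\|\le1$ and $\varphi_0=(D_{2,0}')^*\varphi$ is orthogonal to $\Pi_0^+e$, then
$$
|\xi_0-\xi_0'|\,|\ell(\varphi_0)|\le\es_n .
$$
\end{lemma}

\begin{proof}
All constants and remainders depend only on $\ff,M,\ell,e_0,s$. We write $e=e_0+p+e_1$ and $p(t)=e^{-\nu tL}p$, and take $c=c_1$, so that $C^{-1}n^2\le c\le\nu\lambda_n/2$. Objects related to the second trajectory carry a prime. For $t\ge0$, let
$$
w(t)=U(t,0)\Pi_0^+e,\qquad w'(t)=U'(t,0)\Pi_0^+e .
$$

We shall use the following remark twice. Suppose that a background solution is bounded in every Sobolev space on one side of $t=0$. For data at $t=0$ bounded in every Sobolev space, the linearised equation determines all the formal time derivatives. The resulting Taylor polynomial of degree $s$ solves the equation on that side with an error $O(|t|^s)$ in $H$. The same holds for the adjoint equation.

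\smallskip
{\it Step 1: The projection isolates the packet.} We claim that
\begin{equation}\label{5.10}
\|w(t)-p(t)\|\le C\delta n^{-1}e^{-ct},\qquad t\ge0 .
\end{equation}
For $t>0$, the function $w$ is the solution of \eqref{5.2} with $z=e$ and $g=0$. We treat the three parts of $e$ separately by means of \eqref{5.3}.

The part $e_1$ contributes $O(\delta n^{-3})e^{-ct}$.

The function $\one_{t>0}\,p(t)$ has the jump $p$ and solves \eqref{5.2} with $\|g(t)\|\le Cn\delta e^{-\nu\lambda_nt}\one_{t>0}$. The weighted integral of this $g$ is $O(\delta/n)$.

For $e_0$, recall that $u(t)$ is bounded in every Sobolev space on $[-T/2,0)$. Let $\zeta(t)$ be the Taylor polynomial with $\zeta(0)=e_0$, multiplied by a cut-off supported in $\{t>-T/2\}$ and equal to $1$ for $t\ge-T/4$. Then $-\one_{t<0}\,\zeta(t)$ has the jump $e_0$, vanishes for $t>0$, and solves \eqref{5.2} with $\|g(t)\|\le C|t|^s\one_{t<0}$. The weighted integral of this $g$ is $O(n^{-2s-2})=O(\delta/n)$. This proves \eqref{5.10}.

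\smallskip
{\it Step 2: The stress.} Let $\tilde U$ be the propagator along any solution bounded in $H^r$ on $[0,T]$. Duhamel's formula gives $\|\tilde U(t,0)p-p(t)\|\le C\delta/n$. By (P2) with $\sigma=-4$, both terms are $O(\delta(n^2t)^{-2})$. Integrating the smaller of the two bounds, we get
\begin{equation}\label{5.11}
\sup_{t\le T}\|\tilde U(t,0)p-p(t)\|\le C\delta n^{-1},\quad\int_0^T\|\tilde U(t,0)p-p(t)\|\dd t\le C\delta n^{-5/2}.
\end{equation}
Together with \eqref{5.10}, this shows that both $w$ and $w'$ are within $O(\delta/n)$ of $p(t)$ on $[0,T]$.

Let $\bar u$ be the solution on $[0,T]$ issued from $S(u_{-1})+\xi_0e_0$. It is bounded in every Sobolev space. Put $v=u-\bar u$, and define $\bar u'$ and $v'$ in the same way with $\xi_0'$. By the mean value formula, $v(t)$ is an average of vectors $\xi_0\tilde U(t,0)(p+e_1)$. Hence
$$
\int_0^T\|v(t)-\xi_0p(t)\|\dd t\le C\delta n^{-5/2}.
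$$
Let $\chi(t)$ be any function with $\|\chi(0)\|_3\le C$ and $\|\chi(t)-\chi(0)\|_3\le Ct$. By \eqref{5.1}, replacing $v$, $w$, $\chi(t)$ with $\xi_0p(t)$, $p(t)$, $\chi(0)$ changes the next integral by $O(\delta^2n^{-5/2})$. So \eqref{5.8} gives
\begin{equation}\label{5.12}
\int_0^T(Q(v,w),\chi(t))\dd t=\frac{\delta^2}{\pi\nu n^2}\big(\xi_0\,\ell(\chi(0))+o(1)\big).
\end{equation}
The same relation holds with $v'$, $w'$, and $\xi_0'$.

\smallskip
{\it Step 3: The second trajectory.} By (P2) and duality, $\varphi_1=DS(u_1')^*\varphi$ and $\varphi_0$ are bounded in $H^3$. Let $\chi(t)$ solve the adjoint of the equation linearised at $\bar u'$, with $\chi(T)=\varphi_1$. It is bounded in $H^3$ on $[0,T]$, and in every Sobolev space on $[0,T/2]$, so \eqref{5.12} applies to it. Put $\chi_0=\chi(0)$. Since $\|u_0'-\bar u'(0)\|=O(\delta)$, we have $\|\chi_0-\varphi_0\|=O(\delta)$. By interpolation, $\ell(\chi_0)=\ell(\varphi_0)+o(1)$.

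Now $\frac{\mathrm d}{\mathrm dt}(w',\chi)=-(Q(v',w'),\chi)$, and $(w'(T),\varphi_1)=(\Pi_0^+e,\varphi_0)=0$. Therefore
\begin{equation}\label{5.13}
(\Pi_0^+e,\chi_0)=\frac{\delta^2}{\pi\nu n^2}\big(\xi_0'\,\ell(\varphi_0)+o(1)\big).
\end{equation}

\smallskip
{\it Step 4: The first trajectory.} Let $\tilde\chi(t)$ be the Taylor polynomial with $\tilde\chi(0)=\chi_0$ for the adjoint of the equation linearised at $\bar u$. Then
$$
\tfrac{\mathrm d}{\mathrm dt}(w,\tilde\chi)=-(Q(v,w),\tilde\chi)+O(t^s\|w(t)\|),\qquad 0<t<T.
$$
By \eqref{5.10}, $\|w(t)\|\le C\delta e^{-ct}$. So the boundary term at $T$ and the integral of the remainder are $O(\delta n^{-2s-2})=o(\delta^2n^{-2})$. Using \eqref{5.12}, we obtain
$$
(\Pi_0^+e,\chi_0)=\frac{\delta^2}{\pi\nu n^2}\big(\xi_0\,\ell(\varphi_0)+o(1)\big).
$$
It remains to subtract \eqref{5.13}.
\end{proof}

\subsection{The set $\GG$ and the proof of Theorem \ref{T:1.4}}\label{S:5.4}

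For an integer $M\ge1$ and $\ell\in\mathfrak L$, let $\mathcal O(M,\ell)$ be the union of the sets $\mathcal U_n$ over all $e_0\in\VV$, all $s\ge r$, and all $n$ so large that $m$ is admissible and $\es_n\le1/M$. This set is open in $\VV$. It is dense, because $e_0+p\in\mathcal U_n$ and $\|p\|_s\le C/n$. By Baire's theorem,
$$
\GG=\bigcap_{M\ge1}\ \bigcap_{\ell\in\mathfrak L}\mathcal O(M,\ell)\setminus\{0\}
$$
is a dense $G_\delta$ set. It depends only on $\ff$.

Let $e\in\GG$, and let $\PP$ satisfy \eqref{1.3}. By Lemma \ref{L:5.2}, there is a set $\XX_0\subset\XX$ of full measure on which $\Pi_0^+e\in\RR_0$ for every level admissible for $\XX$. Applying \eqref{1.3} to the conditional expectation of $\xi_0$, we see that the conditional law of $\xi_0$ given the past is almost surely not a Dirac mass. Hence, for almost every trajectory $(u_k')$, there is $(u_k)\in\XX_0$ with the same past and with $\xi_0\ne\xi_0'$. The two trajectories have the same space $\RR_0$.

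Suppose that $\|\varphi\|\le1$ and $\varphi_0=(D_{2,0}')^*\varphi\perp\RR_0$. Take $\ell\in\mathfrak L$, and $M$ so large that $(\nu,T,\Omega)\in\KK_M$ and $\XX$ consists of $M$-trajectories. The profile $e$ lies in one of the sets $\mathcal U_n$ that form $\mathcal O(M,\ell)$. For the corresponding level we have $\Pi_0^+e\in\RR_0$, so $\varphi_0\perp\Pi_0^+e$. Lemma \ref{L:5.4} gives
$$
|\xi_0-\xi_0'|\,|\ell(\varphi_0)|\le1/M .
$$
Letting $M\to\infty$, we get $\ell(\varphi_0)=0$ for all $\ell\in\mathfrak L$. By Lemma \ref{L:5.3}, $\varphi_0=0$. \qed

\section{Applications}\label{S:6}

In this section, Conditions (N) and (U) are assumed.

\subsection{Analyticity of the pressure function}

\begin{proposition}\label{P:6.1}
For any $V\in\Lip(\aA)$, the limit
$$
\mathcal Q(V)=\lim_{k\to\infty}\frac1k\log\FK_k^V\one(u)=\log\lambda_V
$$
exists uniformly in $u\in\aA$, and $\mathcal Q$ is real-analytic on $\Lip(\aA)$. If $V\in\Lip(H)$ and $\Osc(V)\le\delta_0$, the same limit holds uniformly on the balls of $H$.
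\end{proposition}

\begin{proof}
The limits follow from Theorems \ref{T:1.1} and \ref{T:1.2}. The operator $\FK_1^V$ depends analytically on $V$ in the complexified algebra $\Lip(\aA)$. By \eqref{1.2}, for real $V$ the eigenvalue $\lambda_V$ is simple, and the rest of the spectrum lies in a smaller disc. Such an eigenvalue depends analytically on the operator and remains dominant under small perturbations; see Section VII.1 in \cite{Kato}.
\end{proof}

\subsection{Large deviations}

Let $\zeta_k=\frac1k\sum_{n=1}^k\delta_{u_n}$ be the occupation measures.

\begin{theorem}\label{T:6.2}
For any initial law carried by $\aA$, in particular for the stationary one, and for any Borel set $\Gamma\subset\mathcal P(\aA)$,
$$
-\inf_{\dot\Gamma}I\le\liminf_{k\to\infty}\frac1k\log\pP\{\zeta_k\in\Gamma\}\le\limsup_{k\to\infty}\frac1k\log\pP\{\zeta_k\in\Gamma\}\le-\inf_{\bar\Gamma}I ,
$$
where $\dot\Gamma$ and $\bar\Gamma$ are the interior and the closure of $\Gamma$. The rate function is
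$$
I(\sigma)=\sup_{V\in\Lip(\aA)}\big(\lag V,\sigma\rag-\mathcal Q(V)\big)=\sup_{0<f\in\Lip(\aA)}\int_\aA\log\frac f{\FK_1^0f}\dd\sigma .
$$
It is convex, has compact level sets, and vanishes only at $\mu$.
\end{theorem}

\begin{proof}
We use Corollary 4.6.14 in \cite{DZ}. It states that an exponentially tight family in a locally convex Hausdorff space satisfies the LDP, provided that its limiting logarithmic moment generating function is finite and G\^ateaux differentiable on the dual space. The rate function is then the Legendre transform.

Take the space of signed measures on $\aA$ with the topology generated by $\Lip(\aA)$. It induces the weak topology on the compact set $\mathcal P(\aA)$. The generating function of $\zeta_k$ is $\mathcal Q$, so Proposition \ref{P:6.1} gives the LDP with the first formula for $I$.

If $f=e^Vh_V$, then $\log(f/\FK_1^0f)=V-\mathcal Q(V)$. Conversely, if $V=\log(f/\FK_1^0f)$, then $\FK_1^0f$ is a positive fixed point of $\FK_1^V$, whence $\mathcal Q(V)=0$. This proves the second formula.

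Finally, $\mathcal Q$ is convex, $\mathcal Q(0)=0$, and its derivative at zero is $\mu$. Hence $I(\sigma)=0$ if and only if $\sigma=\mu$.
\end{proof}

\end{document}
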